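\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Zeros of Artin $L$-series over $\FF_q[t]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

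\begin{abstract}
We study Goss's Riemann hypothesis for non-abelian $L$-series over $\FF_q[t]$, for any power $q$ of $p$. Let $\rho$ be an Artin representation which is unramified at infinity and whose inertia groups have order dividing $p-1$. If $p$ exceeds an explicit bound independent of the conductor, we locate all but finitely many zeros of the $L$-series of $\rho$ for an open set of exponents of full measure. For these exponents the zeros generate a finite extension of $\FF_q((1/t))$. For ordinary representations, and for zeta functions of ordinary extensions unramified at infinity, we determine the whole Newton polygon at every exponent. As a consequence, these $L$-series vanish only trivially at almost all negative integers, and at all of them in the ordinary case.
\end{abstract}

\maketitle

\section{Introduction}

The zeros of a classical Artin $L$-function are of two kinds. The trivial ones are dictated by the infinite place, and the others are the subject of the generalized Riemann hypothesis. Goss's $L$-series, which take values in characteristic $p$, also have trivial zeros. With no functional equation at hand, it is not even clear that these account for all the vanishing at negative integers.

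Let $q=p^f$, $K=\FF_q(t)$, $\pi=1/t$ and $K_\infty=\FF_q((\pi))$. Let $\FF$ be an algebraic closure of $\FF_q$ and $v$ the valuation with $v(\pi)=1$. Multiples of $q-1$ are called \textit{$q$-even} and other integers \textit{$q$-odd}. For monic $a\in\FF_q[t]$ put $\langle a\rangle=\pi^{\deg a}a$. The Carlitz--Goss zeta function is
\[
Z(x,y)=\sum_{a\text{ monic}}\langle a\rangle^y x^{\deg a},\qquad y\in\ZZ_p.
\]
It is entire in $x$, and the negative integer $-j$ corresponds to $(x,y)=(t^j,j)$. (Goss writes $x^{-1}$ and $-y$ for our $x$ and $y$.)

Wan \cite{Wan} and Diaz-Vargas \cite{DV} for $q=p$, and Sheats \cite{Sheats} for all $q$, proved that the zeros $z_1,z_2,\ldots$ of $Z(x,y)$ are simple, lie in $K_\infty$ and satisfy $|z_1|<|z_2|<\cdots$. Shi \cite{Shi} adapted Sheats' argument to the place $t$ and showed that multizeta values have only trivial zeros at negative integers; see also \cite{Shen,SS}. For an arbitrary $L$-series of arithmetic origin and fixed $y$, Goss \cite[Conj.~4]{Goss} proposed the following Riemann hypothesis: the field generated over $K_\infty$ by the zeros has finite separable degree. B\"ockle \cite{Bockle} treated the zeta function of one elliptic curve, and Kramer-Miller and Upton \cite{KMU} those of ordinary curves. As far as we know, the published results on this conjecture all concern $L$-series of rank one.

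In this paper we consider higher rank. Let $\rho$ be a continuous representation of the absolute Galois group of $K$ on an $\FF$-vector space $V$ of dimension $r$, and put
\[
L(\rho,x,y)=\prod_P\det\bigl(1-\langle P\rangle^yx^{\deg P}\rho(\Frob_P)\mid V^{I_P}\bigr)^{-1},
\]
where $P$ runs over the monic primes and $I_P$ is an inertia group. Fix a divisor $e$ of $p-1$. We call $\rho$ \textit{admissible} if it is unramified at $\infty$ and each $\rho(I_P)$ has order dividing $e$. Let $\alpha_1,\ldots,\alpha_r$ be the eigenvalues of $\rho(\Frob_\infty)$. Our main result says that the large zeros are governed by the infinite place alone.

\begin{thm}\label{T:main}
Let $\rho$ be admissible. Assume that $p$ is odd and
\begin{equation}\label{E:bound}
p>r+1+e\bigl(\lfloor r^2/4\rfloor-1\bigr).
\end{equation}
There is an open subset of $\ZZ_p$ of Haar measure $1$ on which the following holds. Apart from finitely many, the zeros of $L(\rho,x,y)$, counted with multiplicity, form groups $x_{d,1},\ldots,x_{d,r}$, one for each zero $z_d$ of $Z(x,y)$ with $d$ large, and
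\begin{equation}\label{E:close}
|\alpha_lx_{d,l}-z_d|<|z_d|\qquad(1\le l\le r).
\end{equation}
The zeros generate a finite extension of $K_\infty$. If the $\alpha_l$ are distinct, all but finitely many zeros are simple.
\end{thm}

For a finite separable extension $E/K$, let $\zeta_E(x,y)=\sum\langle N\mathfrak a\rangle^yx^{\deg N\mathfrak a}$, summed over the nonzero ideals of the integral closure of $\FF_q[t]$ in $E$.

\begin{cor}\label{C:dedekind}
Let $E/K$ have degree $n\ge2$, with $p>n^2/2$. Suppose that $E$ is unramified at $\infty$ and that all ramification indices are at most $2$, as happens when the discriminant is squarefree. Then Goss's Riemann hypothesis holds for $\zeta_E(x,y)$ for all $y$ in an open set of measure $1$.
\end{cor}

No condition is placed on the genus or the $p$-rank. If we assume ordinarity (Definition \ref{D:ordinary}), then the bound on $p$ and the exceptional exponents both disappear. For $\zeta_E$ we put $r=[E:K]$ and define the $\alpha_l$ by $\prod_l(1-\alpha_lx)=\prod_{w\mid\infty}(1-x^{f_w})$, where $f_w$ is the residue degree.

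\begin{thm}\label{T:ordinary}
Let $L$ be the $L$-series of an ordinary admissible representation, or the zeta function of an ordinary separable extension unramified at $\infty$. For every $y\in\ZZ_p$, the zeros of $L(x,y)$ consist of $\deg_xL(x,0)$ zeros of absolute value $1$ and, for each $z_d$, a group of $r$ zeros satisfying \eqref{E:close}. They generate a finite extension of $K_\infty$ if no value occurs $p$ or more times among the $\alpha_l$.
\end{thm}

We also obtain the counterpart of Shi's theorem for these series.

\begin{thm}\label{T:negative}
In the situation of Theorem \ref{T:ordinary}, for every $j\ge1$, the order of $L(x,j)$ at $x=t^j$ is $0$ if $j$ is $q$-odd, and is $\#\{l:\alpha_l=1\}$ if $j$ is $q$-even. In the situation of Theorem \ref{T:main}, the same holds for a set of $j$ of density $1$.
\end{thm}

We do not prove Goss's conjecture in full. Theorem \ref{T:main} leaves open a closed null set of exponents, and it does not cover ramification at $\infty$ or other inertia groups.

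Following \cite{KMU}, we factor the operator in Anderson's trace formula into $f$ steps and expand its minors. Uncrossing and submodularity were applied to such expansions by Luo and Hu \cite{LH}. Here they serve to compare $L$ with $\prod_lZ(\alpha_lx,y)$, so that Sheats' theorem can be quoted. The comparison holds up to a constant factor, and the main difficulty is to bound the valuation of that factor. For this we prove that a generic twist of $\rho$ is ordinary. Statements of this kind for cyclic covers go back to Raynaud \cite{Raynaud} and Bouw \cite{Bouw}. Our proof uses a count of subbundles similar to that of Popa \cite{Popa}.

In \S\ref{sec:main} we state the comparison theorem and deduce the results above from it. Its proof occupies \S\ref{sec:proof}.

\section{Main Result}\label{sec:main}

From now on $L(x,y)=\sum c_kx^k$ is either $L(\rho,x,y)$ with $\rho$ admissible, or $\zeta_E(x,y)$ with $E$ separable and unramified at $\infty$.

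\subsection{Trivial Zeros.}

In the first case let $X\to\PP^1$ be the Galois cover cut out by $\rho$, with group $G$. In the second let $X$ be the curve of $E$, and put $G=1$ and $V=\FF$. We write $\theta$ for the coordinate on $\PP^1$, and keep $t$ and $\pi$ for coefficients. Let $X_0=X\otimes_{\FF_q}\FF$ and $X_{i+1}=X_i^{(p)}$, so that $i\in\ZZ/f\ZZ$. On each $X_i$ let $D$ be the fiber over $\infty$, and put
\[
W_i(n)=\bigl(V\otimes H^0(X_i,\Omega((n+1)D))\bigr)^G\quad(n\ge0),\qquad W_i=\bigcup_nW_i(n).
\]
The $\FF$-linear Cartier operator $C\colon W_i\to W_{i+1}$ satisfies $C(\theta^pu)=\theta C(u)$, and its kernel consists of the exact forms. We have
\begin{equation}\label{E:filtration}
C(\theta^mW_i(n))\subset W_{i+1}(\lfloor(n+m)/p\rfloor).
\end{equation}

The bundle $(V\otimes\theta_*\Omega(D))^G$ on $\PP^1$ has rank $r$. Let $Q_i$ be its fiber at $\infty$. By Serre duality, its twist by $\cO(n)$ has no $H^1$ for $n\ge0$. So for $n\ge1$, taking the residues of $\theta^{-n}u$ along $D$ identifies $W_i(n)/W_i(n-1)$ with $Q_i$. On residues, $C$ induces isomorphisms $\bar C\colon Q_i\to Q_{i+1}$. Their composite $\Phi$ on $Q_0$ is the transpose of Frobenius at $\infty$, and has eigenvalues $\alpha_1,\ldots,\alpha_r$.

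In the Artin case the cover is tame, so taking $G$-invariants of equivariant sheaves is exact. For an equivariant bundle $\cE$, the Chevalley--Weil formula shows that
\begin{equation}\label{E:CW}
\chi\bigl((\theta_*\cE)^G\bigr)-\deg\cE/|G|
\end{equation}
depends only on the rank and on the actions of the inertia groups on the fibers of $\cE$ and on the cotangent lines. Since $e\mid p-1$, the cotangent characters are the same on $X_i$ and $X_{i+1}$. Thus $h=\dim W_i(0)$ does not depend on $i$. This is clear for $\zeta_E$ as well. In both cases $\dim W_i(n)=h+rn$.

\begin{defn}\label{D:ordinary}
We call $\rho$, or $E$, \textit{ordinary} if $C\colon W_i(0)\to W_{i+1}(0)$ is bijective for all $i$. For $E$ this means that the curve $X$ is ordinary.
\end{defn}

Write $y=\sum y_\nu p^\nu$ with $0\le y_\nu<p$, and define
\[
\beta_i(\theta)=\prod_{\nu\equiv i\ (f)}(1-\pi^{p^\nu}\theta)^{y_\nu}=\sum_mb_{i,m}\theta^m,\qquad \Theta_i=C\circ\beta_i.
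\]
We use the trace formula of Anderson \cite{Anderson}, with coefficients as in \cite{BP}. Let $M$ be a free module of finite rank over $\FF(\pi)[\theta]$, with an $\FF(\pi)$-linear map $\varphi$ such that $\varphi(\theta m)=\theta^q\varphi(m)$. Define $\Theta$ on $\Hom(M,\FF(\pi)[\theta]d\theta)$ by $(\Theta u)(m)=C^f(u(\varphi m))$. Then
\[
\prod_P\det(1-x\varphi\mid M/PM)^{-1}=\det(1-x\Theta).
\]
The right side is computed on any finite-dimensional stable subspace into which every element is carried by a power of $\Theta$.

For $y\in\NN$, take $M=(V^*\otimes\cO(X_0\setminus D))^G\otimes\FF(\pi)$, whose dual is $W_0\otimes\FF(\pi)$. Let $\varphi$ be the $q$-Frobenius followed by multiplication by $\prod_{i=0}^{f-1}\beta_i(\theta^{p^i})$. The product of this polynomial over the roots of $P$ is $\langle P\rangle^y$. Hence
\begin{equation}\label{E:trace}
L(x,y)=\det\bigl(1-x\Theta_{f-1}\cdots\Theta_0\mid W_0(N)\otimes\FF(\pi)\bigr)\qquad(y\in\NN,\ N\gg0).
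\end{equation}

\begin{lemma}\label{L:trivial}
If $j\ge1$ is $q$-even, then $\prod_l(1-\alpha_l\pi^jx)$ divides $L(x,j)$.
\end{lemma}

\begin{proof}
The polynomial $\prod_i\beta_i(\theta^{p^i})$ has leading term $\pi^j\theta^{(q-1)n}$ for some $n\ge1$. So $\Theta$ preserves $W_0(n)$ and $W_0(n-1)$, and acts on the quotient by $\pi^j\Phi$.
\end{proof}

\subsection{Nontrivial Zeros.}

Let $\cP(y)$ be the multiset containing $y_\nu$ copies of $p^\nu$ for each $\nu$. Let $v_d$ be the minimum of $dg_1+(d-1)g_2+\cdots+g_d$ over all positive $q$-even integers $g_1,\ldots,g_d$ with $\bigsqcup_l\cP(g_l)\subset\cP(y)$. Put $v_d=\infty$ if there are none.

\begin{thm}[Sheats \cite{Sheats}]\label{T:sheats}
The coefficient of $x^d$ in $Z(x,y)$ has valuation $v_d$. The slopes $\lambda_d=v_d-v_{d-1}$ increase strictly as long as they are finite.
\end{thm}

Thus $v(z_d)=-\lambda_d$, each $\lambda_d$ is $q$-even, and $\lambda_d\ge d$. Define
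\[
\sum_kc_k^0x^k=\prod_{l=1}^rZ(\alpha_lx,y),\qquad H_{rd+a}=(r-a)v_d+av_{d+1}\quad(0\le a<r),
\]
where $0\cdot\infty=0$. Then $v(c_k^0)\ge H_k$, with equality when $r\mid k$.

\begin{defn}
The exponent $y$ is \textit{$(d_0,B)$-regular} if there is $F\in\FF[[\pi]]$ with $v(F)<B$ and
\begin{equation}\label{E:compare}
v(c_{h+k}-Fc_k^0)\ge H_k+B\qquad\text{for all }k\ge rd_0.
\end{equation}
\end{defn}

\begin{thm}\label{T:compare}
\begin{itemize}
\item[(i)] In the ordinary case every $y\in\ZZ_p$ is $(0,1)$-regular.
\item[(ii)] Under the hypotheses of Theorem \ref{T:main}, for almost every $y\in\ZZ_p$ there are $d_0$, $B$ and a neighborhood of $y$ all of whose points are $(d_0,B)$-regular.
\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorems \ref{T:main} and \ref{T:ordinary}]
Let $y$ be $(d_0,B)$-regular. In case (ii) we discard the points of $\NN$ as centers and shrink the neighborhoods. We may then assume that $v_{d_0}$ is finite and constant on each neighborhood, and likewise $\lambda_{d_1}$, where $d_1=\max(d_0+1,rv_{d_0}+B)$. In case (i) this formula gives $d_1=1$.

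Let $d\ge d_1$ with $\lambda_d$ finite, and substitute $x=z_du$ in $L$. Since $\lambda_d>H_{rd_0}+v(F)$, the terms of degree less than $h+rd_0$ have larger valuation than the term of degree $h+rd_0$. A suitable constant multiple of $Z(z_du,y)$ reduces modulo $\pi$ to $u^{d-1}(1-u)$. By \eqref{E:compare}, a constant multiple of $L(z_du,y)$ therefore reduces to
\[
u^{h+r(d-1)}\prod_l(1-\alpha_lu).
\]
So there are $h+r(d-1)$ zeros with $|x|<|z_d|$, and $r$ zeros with $|x|=|z_d|$, which satisfy \eqref{E:close}. These counts leave no zeros between consecutive circles. There are none beyond a last circle, because $c_{h+k}=0$ when $H_k=\infty$. In the ordinary case $c_0$ and $c_h$ are units, so the first $h$ zeros have absolute value $1$. Taking $y=0$ gives $h=\deg_xL(x,0)$.

The coefficients of $L$ and the $\alpha_l$ lie in a finite extension $K'$ of $K_\infty$. By Hensel's lemma, the degree of $x_{d,l}$ over $K'$ is at most the multiplicity of $\alpha_l$. In Theorem \ref{T:main} this is at most $r<p$. Finally, $K'$ has only finitely many extensions of degree less than $p$, since they are tame.
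\end{proof}

\begin{proof}[Proof of Corollary \ref{C:dedekind}]
We have $\zeta_E=Z\cdot L(\rho)$, where $\rho$ is the complement of the trivial representation in the permutation representation. It is admissible with $e=2$ and $r=n-1$. The right side of \eqref{E:bound} is then at most $(n^2-3)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:negative}]
In the ordinary case let $j\ge1$ be arbitrary. Otherwise let $j$ lie in one of the neighborhoods above, with $j\ge\lambda_{d_1}$. Such $j$ have density $1$, since finitely many of the neighborhoods cover a set of measure arbitrarily close to $1$. If $t^j$ is a zero of $L(x,j)$, it belongs to one of the groups, so $j=\lambda_d$ for some $d$. This is impossible for $q$-odd $j$. For $q$-even $j$ we have $t^j=z_d$ for some $d$, by Lemma \ref{L:trivial} applied to $Z$. Then \eqref{E:close} bounds the order by $\#\{l:\alpha_l=1\}$, and Lemma \ref{L:trivial} gives equality.
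\end{proof}

\section{Proof of Theorem \ref{T:compare}}\label{sec:proof}

We prove \eqref{E:compare} for $y\in\NN$, with an explicit $F$ that depends continuously on $y$. The case $y\in\ZZ_p$ follows by truncating the expansion of $y$: the $c_k$ and $c_k^0$ are continuous in $y$, and each $v_d$ is eventually constant along the truncations.

\subsection{Set up and preliminaries.}

Let $\tau_i(m)$ be the $m$th smallest of the elements $p^\nu\in\cP(y)$ with $\nu\equiv i\pmod f$. Put $\tau_i(m)=0$ for $m\le0$, and $\tau_i(m)=\infty$ if there are fewer than $m$ such elements. The function $Y_i(m)=\sum_{m'\le m}\tau_i(m')$ is convex on $\ZZ$. As all digits are less than $p$,
\begin{equation}\label{E:growth}
\tau_i(m+p-1)\ge q\,\tau_i(m),\qquad v(b_{i,m})=Y_i(m)\quad(m\ge0).
\end{equation}
Put $w_i(n)=\sum_{l=1}^nY_i((p-1)l)$ and $w(n)=\sum_iw_i(n)$.

Choose a basis of $W_i$ made of $h$ vectors of \textit{level} $0$ spanning $W_i(0)$ and, for each $n\ge1$, of $r$ vectors of \textit{level} $n$ in $W_i(n)$ lifting a fixed basis of $Q_i$. Order it by level. Let $\Theta_i^0$ be the matrix, indexed by the vectors of positive level, whose block from level $n$ to level $n'$ is $b_{i,pn'-n}\bar C$. It is the tensor product of $\bar C$ with the operator $\Theta_i$ of the trivial representation. So \eqref{E:trace} holds with $\Theta_i^0$ and $\sum c_k^0x^k$ in place of $\Theta_i$ and $L$. From \eqref{E:filtration} we get the following.

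\begin{lemma}\label{L:entries}
An entry of $\Theta_i$ or $\Theta_i^0$ from level $n$ to level $n'$ has valuation at least $Y_i(pn'-n)$. If $n,n'\ge1$, the two entries differ by an element of valuation at least $Y_i(pn'-n+1)$.\qed
\end{lemma}

Consider a bijection between finite sets of basis vectors of $W_i$ and $W_{i+1}$. Its \textit{weight} is $\sum Y_i(pn'-n)$, where $(n,n')$ runs over the levels of the matched pairs.

\begin{lemma}\label{L:sort}
\begin{itemize}
\item[(i)] Between two given sets, the order-preserving bijection has the least weight. This remains true with any convex function in place of $Y_i$.
\item[(ii)] Suppose a bijection of finite weight sends a vector of level $\le l$ to level $>l$, and a vector of level $>l$ to level $\le l$. Then its weight exceeds the least one by at least $\tau_i((p-1)l+1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that levels $b\le a$ are sent to levels $b'\ge a'$ respectively. Exchanging the two targets lowers a finite weight by
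\[
\sum_{u=b}^{a-1}\bigl(\tau_i(pb'-u)-\tau_i(pa'-u)\bigr).
\]
Each summand is nonnegative by convexity, which gives (i). In (ii) the summand with $u=l$ is at least $\tau_i((p-1)l+p)-\tau_i((p-1)l)$. Now apply \eqref{E:growth}.
\end{proof}

Let $\Delta_i(n)$ and $\Delta_i^0(n)$ be the minors of $\Theta_i$ and $\Theta_i^0$ on all vectors of level at most $n$. If $\gamma$ is a polynomial of degree $(p-1)n$, then $C\circ\gamma$ maps $W_i(n)$ to $W_{i+1}(n)$. We write $\Delta_i[\gamma]$ for its determinant.

\begin{lemma}\label{L:minor}
Suppose $w_i(n)<\infty$. Then $v(\Delta_i(n))\ge v(\Delta_i^0(n))=rw_i(n)$. Let $n_0\le n$ and $\gamma=\prod_{m=1}^{(p-1)n_0}(1-\pi^{\tau_i(m)}\theta)$. If
\begin{equation}\label{E:gap}
v(\Delta_i[\gamma])<\tau_i((p-1)n_0+1),
\end{equation}
then $v(\Delta_i(n))=v(\Delta_i[\gamma])+rw_i(n)-rw_i(n_0)$.
\end{lemma}

\begin{proof}
The lower bound follows from Lemmas \ref{L:entries} and \ref{L:sort}(i). Let $T$ be the right side of \eqref{E:gap}, and $\Delta'$ the minor on the levels $n_0+1,\ldots,n$. By Lemma \ref{L:sort}(ii),
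\[
\Delta_i(n)\equiv\Delta_i(n_0)\Delta'\pmod{\pi^{rw_i(n)+T}}.
\]
By the same lemma, only bijections that preserve levels contribute to the leading term of $\Delta'$. So it is the leading term of $\prod_l\det(b_{i,(p-1)l}\bar C)$, and $v(\Delta')=rw_i(n)-rw_i(n_0)$. The same computation gives $v(\Delta_i^0(n))$. Finally, $\beta_i\equiv\gamma$ and hence $\Delta_i(n_0)\equiv\Delta_i[\gamma]$ modulo $\pi^T$.
\end{proof}

\begin{defn}
A \textit{family} of size $d$ is an array of integers $1\le n_i^1<\cdots<n_i^d$, with $i\in\ZZ/f\ZZ$. Put $n_i^0=0$ and $m_i^l=pn_{i+1}^l-n_i^l$. The \textit{weight} of the family is $\wt=\sum_{i,l}Y_i(m_i^l)$. The family is \textit{nested} if $m_i^l\le m_i^{l+1}$ for all $i$ and all $0\le l<d$.
\end{defn}

\begin{lemma}\label{L:uncross}
Every family of finite weight can be made nested by finitely many moves of the following two kinds.
\begin{itemize}
\item[(a)] A change of both $n^l$ and $n^{l+1}$, with $l\ge1$, which does not increase $\sum_i(\phi_i(m_i^l)+\phi_i(m_i^{l+1}))$ for any convex functions $\phi_i$.
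\item[(b)] A change of $n^1$ which strictly lowers the weight.
\end{itemize}
Every family of size $d$ has weight at least $v_d$.
\end{lemma}

\begin{proof}
Fix $l\ge0$. Put $a_j=n_j^{l+1}-n_j^l\ge1$ and $\mu_j=m_j^{l+1}-m_j^l=pa_{j+1}-a_j$. Suppose that $\mu_i<0$, which forces $f\ge2$. Writing $\mu^+=\max(\mu,0)$, define
\[
\delta_i=1,\qquad\delta_j=(p\delta_{j+1}-\mu_j^+)^+\quad(j=i-1,\ldots,i-f+1).
\]
We have $a_i-\delta_i\ge pa_{i+1}>\delta_i$. Whenever $j\ne i$ and $\delta_j>0$, we have
\[
a_j-\delta_j\ge p(a_{j+1}-\delta_{j+1}),\qquad\delta_j\le p\delta_{j+1}.
\]
Hence $a_j>2\delta_j$ for all $j$. Also $\delta_{i+1}=0$, since otherwise these inequalities give $a_{i+1}>qa_{i+1}$.

Put $\epsilon_j=p\delta_{j+1}-\delta_j$. Then $\epsilon_i=-1$, and $\epsilon_j=\min(p\delta_{j+1},\mu_j^+)$ for $j\neq i$. So each $\epsilon_j$ lies between $0$ and $\mu_j$. If $l\ge1$, replace $n^l,n^{l+1}$ by $n^l+\delta,n^{l+1}-\delta$. The result is a family, and $m_j^l,m_j^{l+1}$ become $m_j^l+\epsilon_j,m_j^{l+1}-\epsilon_j$. This is a move (a). If $l=0$, replace $n^1$ by $n^1-\delta$. Then $m_i^1$ stays nonpositive and no other $m_j^1$ increases. Some positive $m_j^1$ decreases, since $\sum\epsilon_j=(p-1)\sum\delta_j>0$. This is a move (b). Both moves lower $\sum(n_j^l)^2$, so the process stops.

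For a nested family of finite weight, put $g_l=\sum_i(Y_i(m_i^l)-Y_i(m_i^{l-1}))$. These are sums over disjoint parts of $\cP(y)$. They are positive and $q$-even, because
\[
\sum_{i=0}^{f-1}p^i(m_i^l-m_i^{l-1})=(q-1)(n_0^l-n_0^{l-1}).
\]
So the weight is $dg_1+\cdots+g_d\ge v_d$.
\end{proof}

\begin{defn}
Let $0\le n\le d_0$ and $B\ge1$, with $B=1$ if $n=0$. We call $(n,d_0,B)$ a \textit{cut} for $y$ if $w(n)<\infty$ and the following hold.
\begin{itemize}
\item[(1)] Every family of size $d\ge d_0$ and weight less than $v_d+B$ has $n_i^l=l$ for all $i$ and all $l\le n$.
\item[(2)] For each $i$ there is $M_i$ with $0\le M_i\le(p-1)n$ and $\tau_i(M_i+1)\ge\tau_i(M_i)+B$.
\end{itemize}
\end{defn}

\begin{prop}\label{P:cut}
If $(n,d_0,B)$ is a cut, then \eqref{E:compare} holds with
\[
F=F_n:=(-1)^h\prod_i\Delta_i(n)/\Delta_i^0(n)\in\FF[[\pi]].
\]
\end{prop}

\begin{proof}
By (2), the functions $Y_i'(m)=Y_i(m)-B(M_i-m)^+$ are convex. We first claim that a family as in (1) satisfies
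\begin{equation}\label{E:upper}
\sum_{l>n}\sum_iY_i'(m_i^l)\ge v_d-w(n).
\end{equation}
Apply Lemma \ref{L:uncross}. Condition (1) applies to every intermediate family, so only moves (a) with $l>n$ occur. (If $n=0$, a move (b) would bring the weight below $v_d$.) These moves do not increase the left side of \eqref{E:upper}. For the final nested family we have $m_i^l\ge(p-1)n\ge M_i$ when $l>n$. There $Y_i'=Y_i$, and \eqref{E:upper} follows.

Let $k\ge rd_0$. By \eqref{E:trace} and the Cauchy--Binet formula,
\[
(-1)^{h+k}c_{h+k}=\sum_{(S_i)}\prod_i\det\Theta_i[S_{i+1},S_i],
\]
where each $S_i$ is a set of $h+k$ basis vectors of $W_i$. A \textit{term} is a choice of the $S_i$ and of bijections $S_i\to S_{i+1}$. Its valuation is at least its total weight.

Replace the bijections by the order-preserving ones. We obtain $h+k$ closed paths, the $\kappa$th passing through the $\kappa$th element of each $S_i$. Discard the first $h$ paths, and divide the others according to $\kappa\bmod r$. Each positive level has only $r$ vectors, so the levels along these paths form $r$ families. Their sizes are $\lfloor k/r\rfloor$ or $\lceil k/r\rceil$. By Lemma \ref{L:uncross}, every term has weight at least $H_k$. The same applies to $c_k^0$, so we may assume that $H_k<\infty$.

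Consider a term of weight less than $H_k+B$. Each of its $r$ families is as in (1). We claim that each $S_i$ contains all $h+rn$ vectors of level at most $n$. If $n\ge1$, this holds because path number $h+rn$ stays at level $n$. If $n=0$, the first $h$ paths have weight $0$, and so stay at level $0$, because $\sum_i(pn_{i+1}-n_i)=(p-1)\sum_in_i$. By Lemma \ref{L:sort}(ii) and (2), the bijections must also preserve the vectors of level at most $n$. Hence, modulo $\pi^{H_k+B}$,
\[
c_{h+k}\equiv(-1)^{h+k}U\prod_i\Delta_i(n),\qquad c_k^0\equiv(-1)^kU^0\prod_i\Delta_i^0(n).
\]
Here $U$ and $U^0$ are the signed sums of the terms on $k-rn$ vectors of level greater than $n$, formed with $\Theta_i$ and $\Theta_i^0$ respectively.

Complete a term of $U$ by the order-preserving bijections on the levels up to $n$. This shows that its weight is at least $H_k-rw(n)$. Suppose that its weight is less than $H_k-rw(n)+B$. By Lemma \ref{L:sort}(i) and \eqref{E:upper}, its weight computed with the $Y_i'$ is still at least $H_k-rw(n)$. So every argument $m$ of $Y_i$ occurring in it is at least $M_i$, and hence satisfies $Y_i(m+1)\ge Y_i(m)+B$. Lemma \ref{L:entries} now gives $v(U-U^0)\ge H_k-rw(n)+B$. We conclude by Lemma \ref{L:minor}.
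\end{proof}

\subsection{Special case.}

\begin{proof}[Proof of Theorem \ref{T:compare}(i)]
The triple $(0,0,1)$ is a cut for every $y$, with $M_i=0$. Modulo $\pi$, the minor $\Delta_i(0)$ is the determinant of $C\colon W_i(0)\to W_{i+1}(0)$. In the ordinary case $F_0$ is therefore a unit.
\end{proof}

\subsection{General case.}

Without ordinarity, $F_n$ need not be a unit. We need cuts with $B$ large, and a bound for $v(F_n)$ that does not depend on $n$. From here on we assume the hypotheses of Theorem \ref{T:main}.

\subsubsection{Existence of cuts.}

For $J\ge0$ put
\[
N_i(J)=\sum_{\nu<J,\ \nu\equiv i\ (f)}y_\nu,\qquad\eta_i(J)=\frac1{q-1}\sum_{s=0}^{f-1}p^sN_{i+s}(J).
\]
Then $p\eta_{i+1}-\eta_i=N_i$. These are the coordinates used in \cite{Sheats,Shi}.

\begin{lemma}\label{L:tight}
Let $n\ge1$. Suppose that for each $i$ there is $J=J_i$ with
\[
y_J=y_{J+1}=0,\qquad p^J\ge B,\qquad\eta_i(J)=\min_j\eta_j(J)\ge n.
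\]
Then condition \textup{(1)} holds with $d_0=\max_i\lfloor\eta_i(J_i)\rfloor$.
\end{lemma}

\begin{proof}
Fix $i$, and let $J=J_i$ and $d'=\lfloor\eta_i(J)\rfloor$. Let $\mathbf Q$ be the family of size $d'$ with entries $\lfloor\eta_j(J)\rfloor-(d'-l)$. It satisfies $m_j^l\le N_j(J)-(p-1)(d'-l)$. By \eqref{E:growth}, $\wt(\mathbf Q)<p^J(1+q^{-1}+\cdots)\le2p^J$.

Let $\mathbf P=(n_j^l)$ have size $d\ge d'$ and weight less than $v_d+B$. Taking entrywise maxima for $l\le d'$ gives a family $\mathbf P\vee\mathbf Q$ of size $d'$. Taking minima for $l\le d'$ and keeping the other entries of $\mathbf P$ gives a family $\mathbf P\wedge\mathbf Q$ of size $d$. The exchange in the proof of Lemma \ref{L:sort} gives
\[
\wt(\mathbf P\vee\mathbf Q)\le\wt(\mathbf Q)+\wt(\mathbf P)-\wt(\mathbf P\wedge\mathbf Q)<2p^J+B<p^{J+2}.
\]
As $y_J=y_{J+1}=0$, the family $\mathbf P\vee\mathbf Q$ has $m_j^{d'}\le N_j(J)$ for all $j$. Solving for its entries, we find $n_i^{d'}\le\eta_i(J)<d'+1$. So $n_i^l=l$ for all $l\le d'$.
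\end{proof}

\subsubsection{Generic twists.}

\begin{prop}\label{P:twist}
For each $i$ there is a monic $\gamma\in\FF[\theta]$, of degree divisible by $p-1$, with $\Delta_i[\gamma]\neq0$.
\end{prop}

\begin{proof}
Replace $X_i$ by a connected component $X$, and $G$ by its stabilizer. This does not change $W_i$. Let $\Fr\colon X\to X'$ be the relative Frobenius, and $\theta'=\theta^p$ the coordinate on $X'/G$. For $\deg\gamma=(p-1)n$, let $\cK(\gamma)$ be the space of exact forms in $W_i(pn)$ that are divisible by $\gamma$. Then $\Delta_i[\gamma]\ne0$ if and only if $\cK(\gamma)=0$.

An exact form cannot vanish to order exactly $p-1$. So if $a$ is neither a root of $\gamma$ nor a branch point,
\begin{equation}\label{E:append}
\cK\bigl(\gamma(\theta-a)^{p-1}\bigr)=(\theta-a)^p\cK(\gamma).
\end{equation}
Thus if the proposition holds for $V$, it holds for generic $\gamma$ of degree $(p-1)n$ for every large $n$. The determinant is multiplicative in exact sequences of representations. We may therefore assume that $V$ is irreducible. The bound \eqref{E:bound} still holds, and $r\le p-2$.

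\textit{Step 1: an extremal form.} Let $U_n$ be the set of monic $\gamma$ of degree $(p-1)n$ such that no root is a branch point, all roots have multiplicity less than $p$, and the space $\cK(\gamma)$ for the \textit{trivial} representation is zero. It is Zariski open. We have $1\in U_0$, and the operation in \eqref{E:append} takes $U_n$ into $U_{n+1}$. Suppose that the least dimension $\kappa$ of $\cK(\gamma)$, for $\gamma\in\bigcup U_n$, is positive.

For $\gamma$ attaining $\kappa$ and $0\ne\omega\in\cK(\gamma)$, write
\[
\omega=\sum_{j=0}^{p-2}\Fr^*(g_j)\,\theta^jd\theta,\qquad g_j\in(V\otimes\FF(X'))^G.
\]
Let $\cN\subset V\otimes\cO_{X'}$ be the $G$-stable subbundle generically spanned by the $g_j$. Let $s$ be its rank and $-\mu|G|$ its degree, so that $\mu\ge0$. Since $(\det\cN)^{\otimes e}$ descends to $\PP^1$, we have $e\mu\in\ZZ$.

We claim that $\mu$ is bounded independently of $n$, $\gamma$ and $\omega$. The exact forms on $\PP^1$ that are divisible by $\gamma$ and have a pole of order at most $pn+1$ at $\infty$ make up a bundle of rank $p-1$ on the $\theta'$-line. It has Euler characteristic $0$ and no sections, so it is $\cO(-1)^{p-1}$. Expand $\omega$ in a global frame of its twist by $\cO(\infty)$. The coefficients again span $\cN$ generically, and they are regular away from the ramification points. Near a branch point the frame is a basis of the sheaf of all regular exact forms on $\PP^1$, so the coefficients have poles of uniformly bounded order there. This proves the claim.

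Choose $(n,\gamma,\omega)$ with $s$ maximal and, subject to that, with $\mu$ maximal.

\textit{Step 2: two dimensions.} Let $\cB$ be the sheaf on the $\theta'$-line of $G$-invariant exact sections of $\Fr^*\cN\otimes\Omega((pn+1)D)$ that are divisible by $\gamma$. It is isomorphic to the kernel of the surjection induced by $C\circ\gamma$ between the invariant direct images of
\[
\Fr^*\cN\otimes\Omega_X((n+1)D)\quad\text{and}\quad\cN\otimes\Omega_{X'}((n+1)D).
\]
The quantity \eqref{E:CW} is the same for these two bundles, so $\chi(\cB)=-(p-1)\mu$. Since $\omega$ is a section of $\cB$,
\begin{equation}\label{E:h1}
\dim H^1(\cB)\ge1+(p-1)\mu.
\end{equation}

The bundle $\cH=\cN^\vee\otimes(V\otimes\cO_{X'}/\cN)$ is globally generated, of rank $s(r-s)$ and degree $r\mu|G|$. Write its invariant direct image as $\bigoplus\cO(k_j)$. The pullback of $\bigoplus_{k_j\ge0}\cO(k_j)$ is a subsheaf of $\cH$. The quotient is globally generated, so it has nonnegative degree. Hence $\sum_{k_j\ge0}k_j\le r\mu$, and
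\begin{equation}\label{E:h0}
\dim H^0(\cH)^G\le r\mu+s(r-s).
\end{equation}

\textit{Step 3: deforming $\gamma$.} Let $a$ be as in \eqref{E:append}, let $z=\theta-a$, and let $1\le l\le p-2$. Put $\gamma_\epsilon=\gamma\cdot(z^{p-1}+\epsilon z^{l-1})$. By the minimality of $\kappa$, the spaces $\cK(\gamma_\epsilon)$ form a vector bundle near $\epsilon=0$. Choose a local section $\omega_\epsilon=z^p\omega+\epsilon\dot\omega+\cdots$.

By our extremal choice, the subbundle attached to $\omega_\epsilon$ for generic $\epsilon$ has rank $s$ and degree at least $\deg\cN$. Its flat limit at $\epsilon=0$ has the same rank and degree, and is contained in $\cN$. So it equals $\cN$. The derivative of this family of subbundles is an element $\psi\in H^0(\cH)^G$, and the form $\sigma=z^{-p}\dot\omega$ satisfies
\begin{equation}\label{E:sigma}
\sigma\equiv(\Fr^*\psi)(\omega)\pmod{\Fr^*\cN}.
\end{equation}

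The form $\sigma$ is exact, is divisible by $\gamma$, and has poles of order at most $pn+1$ along $D$. Its other poles lie over $a$. Since $\gamma_\epsilon$ divides $\omega_\epsilon$, we have $\dot\omega\equiv z^l\omega\pmod{z^{p-1}}$. So the principal part of $\sigma$ over $a$ is $z^{-p}P_l(a)$, where
\[
P_l(a)=\sum_{m=0}^{p-2-l}\frac{g^{(m)}(a)}{m!}\,z^{l+m}d\theta,\qquad g(\theta)=\sum_jg_j\theta^j.
\]
This $P_l(a)$ lies in the fiber of $\cB$ at $\theta'=a^p$. The principal part therefore defines a class $o(a,l)\in H^1(\cB)$.

Suppose that a linear combination of the elements $\psi$ attached to various $(a,l)$ is zero. By \eqref{E:sigma}, the same combination of the $\sigma$ is a rational section of $\cB$. So the same combination of the $o(a,l)$ is zero. Thus the classes $o(a,l)$ span a space of dimension at most $\dim H^0(\cH)^G$.

\textit{Step 4: these classes span $H^1(\cB)$.} By Serre duality, it suffices to show that a section $\eta$ of $\cB^\vee\otimes\Omega$ which kills $P_l(a)$ for all $l$ and almost all $a$ is zero. Regard $a$ as an indeterminate with $a^p=\theta'$, and let $N$ be the $\FF(\theta')$-span of the $g_j$. Then $\eta$ gives a linear form on
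\[
\FF(a)\otimes_{\FF(\theta')}\bigoplus_{j=0}^{p-2}N\theta^jd\theta .
\]
Its kernel contains the $P_l$. Being defined over $\FF(\theta')$, the kernel is stable under $\partial=\partial/\partial a$. Using $\partial z=-1$, we compute
\[
P_{p-2}=g(a)z^{p-2}d\theta,\qquad\partial P_l+lP_{l-1}=-\frac{g^{(p-1-l)}(a)}{(p-1-l)!}\,z^{p-2}d\theta\quad(2\le l\le p-2).
\]
So the kernel contains $g^{(m)}(a)z^{p-2}d\theta$ for $0\le m\le p-3$. The derivatives of $g$ span $\FF(a)\otimes N$. Their successive spans grow strictly until they stabilize, so the first $s\le p-2$ of them suffice. Hence the kernel contains $Nz^{p-2}d\theta$. Applying $\partial$ repeatedly gives $\eta=0$.

Steps 3 and 4, together with \eqref{E:h1} and \eqref{E:h0}, give
\[
(p-1-r)\mu\le s(r-s)-1.
\]
If $\mu=0$, then $\cN$ is constant, so $s=r$ by irreducibility, and the inequality fails. If $\mu>0$, then $\mu\ge1/e$, and the inequality contradicts \eqref{E:bound}.
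\end{proof}

\subsubsection{Estimation of $v(F_n)$.}

Fix $i$ and write $a_\nu=y_{\nu f+i}$. For $J\ge0$ put
\[
\gamma_J=\prod_{\nu<J}(1-\pi^{p^iq^\nu}\theta)^{a_\nu}.
\]
We now turn Proposition \ref{P:twist} into a congruence condition on these digits.

\begin{lemma}\label{L:special}
There are $\delta\ge1$ and $\epsilon_0,\ldots,\epsilon_{\delta-1}\in\{0,1\}$, with sum divisible by $p-1$, such that $\Delta_i[\gamma_J]\neq0$ whenever
\begin{equation}\label{E:congruence}
A_c:=\sum_{\nu<J,\ \nu\equiv c\ (\delta)}a_\nu\equiv\epsilon_c\pmod{p-1}\qquad(0\le c<\delta).
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{P:twist}, $\Delta_i[\prod_{j=1}^m(\theta-T_j)]$ is a nonzero polynomial in $T_1,\ldots,T_m$ for some multiple $m$ of $p-1$. It stays nonzero after the substitution $T_j=T^{q^{c_j}}$, if $c_1<\cdots<c_m$ increase fast enough. Choose $\xi\in\FF$ which is not a root of the result, and whose degree $\delta$ over $\FF_q$ exceeds the $c_j$ and the degrees of the branch points. Put $\xi_c=\xi^{q^c}$. Let $\epsilon_c=1$ if $c$ is one of the $c_j$, and $\epsilon_c=0$ otherwise. Then $\gamma^*=\prod_c(\theta-\xi_c)^{\epsilon_c}$ has $\cK(\gamma^*)=0$.

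Assume \eqref{E:congruence}, and write $A_c=\epsilon_c+(p-1)k_c$ and $\deg\gamma_J=(p-1)n$. Put $T=t^{p^i}$. If $\Delta_i[\gamma_J]=0$, there is an exact form $\omega\in W_i(pn)\otimes\FF[T]$ which is divisible by $\prod_{\nu<J}(\theta-T^{q^\nu})^{a_\nu}$ and whose value $\bar\omega$ at $T=\xi$ is nonzero.

At a point over $\xi_c$, put $z=\theta-\xi_c$ and $u=T-\xi$. Each coordinate of $\omega$ has the form $g\,dz$ with $g\in\FF[[u,z]]$. Call an exponent \textit{allowed} if it is not $-1$ modulo $p$. Only allowed exponents of $z$ occur in $g$. Suppose that $\bar g=g\bmod u$ is nonzero.

For each $\nu<J$ with $\nu\equiv c\pmod\delta$ and $a_\nu>0$, the root $z=u^{q^\nu}$ gives an edge of slope $-q^\nu$ in the $u$-adic Newton polygon of $g$. Say it lies over $[m_1,m_2]$. Then $(m_1,m_2]$ contains at least $a_\nu$ allowed exponents. This is clear if $m_2-m_1\ge p$. Otherwise the exponents of the edge polynomial are distinct modulo $p$. As it vanishes to order at least $a_\nu$ at $1$, a Vandermonde determinant shows that it has at least $a_\nu+1$ terms.

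These edges do not overlap, and the left end of the first one is allowed. So there are at least $A_c+1$ allowed exponents up to the order of $\bar g$. This means that $\bar g$ vanishes to order at least $\epsilon_c+pk_c$. Therefore $\bar\omega/\prod_c(\theta-\xi_c)^{pk_c}$ is a nonzero element of $\cK(\gamma^*)$, which is a contradiction.
\end{proof}

\begin{lemma}\label{L:ae}
For almost every $y\in\ZZ_p$ and every $i$, inequality \eqref{E:gap} holds for some $n_0$.
\end{lemma}

\begin{proof}
Let $R_J=\lceil\log_q(h+rJ)\rceil$. Suppose that \eqref{E:congruence} holds and that $a_\nu=0$ for $J\le\nu<J+R_J$. Then $\deg\gamma_J=(p-1)n_0$ with $n_0\le J$. The determinant $\Delta_i[\gamma_J]$ is a nonzero polynomial in $\pi$ of degree less than $(h+rJ)q^J$. Since $\tau_i((p-1)n_0+1)\ge q^{J+R_J}$, we get \eqref{E:gap}.

For Haar measure the digits are independent and uniformly distributed. Given the $a_\nu$ with $\nu<J-\delta$, the event above has probability at least $p^{-\delta-R_J}$. This is at least a positive constant times $1/J$. Take $J=\lceil2s\log s\rceil$ for large integers $s$. The intervals $[J-\delta,J+R_J)$ are then disjoint, and $\sum1/J$ diverges. So with probability $1$ one of these events occurs.
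\end{proof}

\subsubsection{End of the proof.}

\begin{proof}[Proof of Theorem \ref{T:compare}(ii)]
Fix $i$. For $J$ divisible by $f$, consider the event that $\eta_i(J)=\min_j\eta_j(J)$ and $y_J=y_{J+1}=0$. By cyclic symmetry it has probability at least $1/(fp^2)$. So with positive probability it occurs for infinitely many $J$. This last property is unchanged by permuting finitely many base $q$ digits of $y$. By the Hewitt--Savage zero-one law it holds almost surely.

Let $y$ have this property for every $i$, satisfy Lemma \ref{L:ae}, and have infinitely many nonzero digits in each class modulo $f$. Almost every $y$ qualifies. For each $i$, Lemma \ref{L:ae} provides a level $n_{0,i}$ and a polynomial $\gamma^{(i)}$ satisfying \eqref{E:gap}. Put
\[
B=1+\sum_iv\bigl(\Delta_i[\gamma^{(i)}]\bigr).
\]
Choose $M_i$ with $\tau_i(M_i+1)\ge\tau_i(M_i)+B$. Then choose $n\ge1$ larger than all the $n_{0,i}$ and $M_i$. Finally choose the $J_i$ and $d_0$ as in Lemma \ref{L:tight}.

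The conditions imposed on these choices involve only finitely many digits of $y$, so they hold throughout a neighborhood of $y$. For every nonnegative integer in that neighborhood, $(n,d_0,B)$ is a cut, and $v(F_n)<B$ by Lemma \ref{L:minor}. Proposition \ref{P:cut} shows that these integers are $(d_0,B)$-regular. By continuity, so is every point of the neighborhood.
\end{proof}

\end{document}
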